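\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{\Large\bf On the Exner--Vugalter bound for charged particles
in a curved quantum waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ electrons with Coulomb repulsion in a bent planar
strip. Exner and Vugalter found a condition under which this system
has no discrete spectrum. We give a short proof of their theorem,
with the same constants. It needs no partition of unity: the
eigenvalue equation is tested with the help of two piecewise linear
weights.
\end{abstract}


\section{Introduction}

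An electron in a thin semiconductor wire is often modelled by a free
particle in a strip with hard walls. The shape of the strip then acts
as an interaction. In particular, a local bend always produces a
bound state \cite{ES,GJ,DE}.

Much less is known about several interacting particles. An attraction
between them can help the geometry to trap them \cite{Lin}, while a
repulsion should limit their number. For the Coulomb force the latter
question was treated by Exner and Vugalter \cite{EV}, who gave an
explicit sufficient condition for the $N$--particle discrete spectrum
to be empty. Their proof, the only one known to us, follows the
geometric method developed for atoms by Ruskai \cite{Ru} and Sigal
\cite{Si}. The configuration space is split into an inner and an
outer part, and a second partition of unity divides the outer part
into $N$ pieces. The localization errors of both partitions must then
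be summed and absorbed into the repulsion.

The aim of this paper is to show that the decomposition can be
avoided. We suppose that a bound state exists and apply one
elementary identity to it twice. The first application shows that the
outermost particle stays, on average, close to the bend. The state
can therefore be cut off to a box at a small cost in energy, and the
second application yields a contradiction.

The ingredients have their own history. Multiplying the eigenvalue
equation by a one--particle weight is the Benguria--Lieb argument
\cite{Li}. It was applied to a one--dimensional model in
Ref.~\cite{BR}, and the quadratic weight we use is an adaptation of
that of Nam \cite{Na}. That a net Coulomb repulsion limits the radius
of a bound state is the main idea of Refs.~\cite{FLS,BFLS}, where it
is derived by localization. Finally, the estimate of the
one--particle terms in the box by the Pauli principle is the same as
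in Ref.~\cite{EV}. What we add is the combination of these ideas,
together with an averaged estimate of the repulsion.

The next section describes the model and verifies the one fact about
its essential spectrum which we need. The theorem is stated and proved
in Section~3, and Section~4 contains a few comments.


\section{Preliminaries}

Let $\Gamma$ be an infinite planar curve parametrized by its arc
length $s$, with $\Gamma(0)=0$. We denote by $n$ its unit normal and
by $\gamma$ its signed curvature, so that $n'=\gamma\Gamma'$. The
waveguide $\Sigma$ is the image of $\Omega:=\R\times(-a,a)$ under the
map
$$
\vec r(s,u):=\Gamma(s)+u\,n(s)\,.
$$
The hypotheses are those of Ref.~\cite{EV}:
\begin{description}
\item{\em (i)} the strip $\Sigma$ does not intersect itself,
\item{\em (ii)} $a\|\gamma\|_\infty<1$,
\item{\em (iii)} the curvature is piecewise $C^2$, and $\gamma'$,
$\gamma''$ are bounded,
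\item{\em (iv)} $\gamma$ vanishes outside $[-b,b]$, where $b$ is
chosen so that $2b>a$.
\end{description}
In the coordinates $s,u$ and in units with $\hbar=2m=1$, the
Hamiltonian of $N$ particles of charge $e$ is given by the quadratic
form
\begin{align}
q_N[\phi]:={}&\sum_{j=1}^N\Big\{
\big\|(1+u_j\gamma(s_j))^{-1}\partial_{s_j}\phi\big\|^2
+\|\partial_{u_j}\phi\|^2+\big(V(s_j,u_j)\phi,\phi\big)\Big\}
\nonumber\\
&+e^2\sum_{j<l}\big\|\,|\vec r_j-\vec r_l|^{-1/2}\phi\,\big\|^2,
\label{form}
\end{align}
where $\vec r_j:=\vec r(s_j,u_j)$ and
$$
V(s,u):=-\frac{\gamma^2}{4(1+u\gamma)^2}
+\frac{u\gamma''}{2(1+u\gamma)^3}
-\frac{5u^2\gamma'^2}{4(1+u\gamma)^4}
$$
is the usual effective potential \cite{ES,DE}. We shall use only that
$V=0$ for $|s|>b$ and that
\begin{equation}\label{W}
|V|\le\tilde W:=\frac{\gamma^2}{4\delta_-^2}
+\frac{a|\gamma''|}{2\delta_-^3}
+\frac{5a^2\gamma'^2}{4\delta_-^4}\,,\qquad
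\delta_\pm:=1\pm a\|\gamma\|_\infty\,.
\end{equation}

The form (\ref{form}) is closed and bounded below on the set of
spinor--valued functions in $H^1_0(\Omega^N)$ with finite Coulomb
energy. The associated operator commutes with permutations of the
particles, and $H_N$ denotes its restriction to the antisymmetric
subspace. Thus an eigenfunction of $H_N$ satisfies the weak eigenvalue
equation for all test functions in the form domain, whatever their
symmetry. We put
$$
E:=\Big(\frac{\pi}{2a}\Big)^2,\qquad
\mu_N:=\inf\sigma(H_N)\,,\qquad \mu_0:=0\,.
$$
Of the HVZ theorem \cite{RS} we need only the easy inclusion. For
completeness we give the standard argument.

\begin{proposition}\label{easy}
For every $N\ge1$ we have $[\mu_{N-1}+E,\infty)\subset\sigma(H_N)$
and $\mu_{N-1}+E\le NE$.
\end{proposition}

\begin{proof}
Fix $k\in\R$ and $\varepsilon>0$, and take a unit vector $\Phi$ with
$\|(H_{N-1}-\mu_{N-1})\Phi\|<\varepsilon$; for $N=1$ this factor is
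absent. We may suppose that $\Phi$ has bounded support. Indeed, if
$\chi\in C_0^\infty(\R)$ equals one near the origin, multiplication
of $\Phi$ by $\prod_j\chi(s_j/L)$ produces a commutator term of norm
$O(L^{-1})$ as $L\to\infty$.

Take also a unit vector $f\in C_0^\infty(\R)$ with
$\|f''+k^2f\|<\varepsilon$, and set
$\varphi_t(s,u):=a^{-1/2}f(s-t)\cos(\pi u/2a)$, with a fixed spin. As
$t\to\infty$, this state moves away along a straight arm of $\Sigma$,
so the interaction of the last particle with the others tends to zero
uniformly on the support of $\Phi\otimes\varphi_t$. For large $t$
this product therefore solves the eigenvalue equation with the energy
$\mu_{N-1}+E+k^2$ up to a relative error $3\varepsilon$. So does its
antisymmetrization, which is a sum of $N$ permuted copies with
disjoint supports. Weyl's criterion gives the inclusion. In
particular, $\mu_N\le\mu_{N-1}+E$, and the second claim follows by
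induction.
\end{proof}


\section{Main result: absence of bound states}

For $\beta>0$ let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet
eigenvalues of the rectangle
$$
R_\beta:=\Big[-\tfrac32\beta\delta_+,\,\tfrac32\beta\delta_+\Big]
\times[-a,a]\,.
$$
For electrons, $T_\beta(N)$ denotes the sum of the first $N$ terms of
the sequence $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots$. For
fermions of spin $S$ each eigenvalue is repeated $2S+1$ times
instead. The following is Theorem~4.1 of Ref.~\cite{EV}.

\begin{theorem}\label{main}
Let (i)--(iv) hold and $N\ge2$. Suppose that there is a number
$\beta\ge\max\{2b,\,596\,e^{-2}\}$ for which
\begin{equation}\label{cond}
T_\beta(N)+\frac{e^2}{2\beta\sqrt7}\,N(N-1)\;\ge\;
N\|\tilde W\|_\infty+N\Big(\frac{\pi}{2a}\Big)^2
+\frac{e^2}{18\beta\sqrt2}\,.
\end{equation}
Then $\sigma_{\rm disc}(H_N)=\emptyset$.
\end{theorem}

\begin{proof}
Taking $\beta$ as the unit of length multiplies the Hamiltonian and
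both sides of (\ref{cond}) by $\beta^2$, and replaces $e^2$ by
$\beta e^2$. We may thus suppose that
$$
\beta=1\,,\qquad b\le\tfrac12\,,\qquad a\le1\,,\qquad e^2\ge596\,.
$$
With $t_+:=\max\{t,0\}$, we introduce the functions
$$
x_j:=\big(|s_j|-\tfrac12\big)_+\,,\qquad
x:=\max_j x_j\,,\qquad D:=\sqrt6+2x\,.
$$
The last one bounds the distances between the particles. To see this,
note that $|\Gamma(s)|\le|s|$ and
$(n\cdot\Gamma)'=\gamma\,\Gamma'\cdot\Gamma$, whence
$|n\cdot\Gamma|\le\frac12\|\gamma\|_\infty s^2$. By {\em (ii)},
$$
|\vec r\,|^2=|\Gamma|^2+2u\,n\cdot\Gamma+u^2\le2s^2+a^2\le\tfrac32
\qquad\text{for }|s|\le\tfrac12\,.
$$
For $|s|>\frac12$ the strip is straight and $|\partial_s\vec r\,|=1$.
Hence $|\vec r_j|\le\sqrt{3/2}+x_j$, and
\begin{equation}\label{dist}
|\vec r_j-\vec r_l|\le D\,.
\end{equation}

A discrete eigenvalue is an isolated point of the spectrum. By
Proposition~\ref{easy} it is therefore enough to derive a
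contradiction from
\begin{equation}\label{ev}
H_N\psi=\Lambda\psi\,,\qquad\|\psi\|=1\,,\qquad
\Lambda\le\mu_{N-1}+E\le NE\,.
\end{equation}
We write $\av{h}:=\int h|\psi|^2$. Let $F$ be a bounded real Lipschitz
function of $x_1,\dots,x_N$ with $|\nabla F|\le1$. We test the
eigenvalue equation with $F^2\psi$ and use the relation
$|\partial(F\psi)|^2={\rm Re}\,\big(\overline{\partial(F^2\psi)}
\cdot\partial\psi\big)+|\partial F|^2|\psi|^2$. Since
$\partial_{s_j}F=0$ almost everywhere where $\gamma(s_j)\ne0$, this
gives
\begin{equation}\label{id}
q_N[F\psi]=\Lambda\av{F^2}+\av{|\nabla F|^2}\le\Lambda\av{F^2}+1\,.
\end{equation}

{\em The first weight} is $F=\min\{x_j,M\}$ with $M>0$. The function
$F\psi$ is antisymmetric in the particles other than the $j$--th, so
the terms of (\ref{form}) which involve only those particles
contribute at least $\mu_{N-1}\av{F^2}$. As for the $j$--th particle,
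its transverse energy is at least $E\av{F^2}$, and $V(s_j,u_j)F=0$.
Estimating its $N-1$ Coulomb terms by (\ref{dist}), we obtain
$$
q_N[F\psi]\ge(\mu_{N-1}+E)\av{F^2}+e^2(N-1)\av{F^2/D}\,.
$$
By (\ref{ev}) and (\ref{id}), this implies $e^2(N-1)\av{F^2/D}\le1$.
We let $M\to\infty$ by monotone convergence and use
$x^2\le\sum_jx_j^2$ to get
$$
\av{x^2/D}\le\frac{N}{e^2(N-1)}\le\frac1{298}\,.
$$
In particular $\av{x}$ is finite, because $x\le1+5x^2/D$. The Schwarz
inequality $\av{x}^2\le\av{x^2/D}\av{D}$ now gives
$298\av{x}^2\le\sqrt6+2\av{x}$, and solving this quadratic inequality
we find
\begin{equation}\label{size}
\av{x}<0.095\,,\qquad\av{D}<2.64<\sqrt7\,.
\end{equation}

{\em The second weight} is $G:=(1-x)_+$. The quotient $G^2/D$ is a
nonincreasing function of $D$. If $c\ge0$ is its value at $D=\sqrt7$,
then $(\sqrt7-D)\,G^2/D\ge c\,(\sqrt7-D)$ pointwise. Moreover,
$G^2\ge1-2x$. Averaging these two inequalities, we infer from
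(\ref{size}) that
\begin{equation}\label{mean}
\av{G^2/D}\ge\frac{\av{G^2}}{\sqrt7}\,,\qquad\av{G^2}>\frac45\,.
\end{equation}
The function $G\psi$ is antisymmetric and satisfies Dirichlet
conditions on the box $|s_j|<\frac32$, $|u_j|<a$, $j=1,\dots,N$. We
have $(1+u\gamma)^{-2}\ge\delta_+^{-2}$, and the substitution
$s\mapsto\delta_+s$ turns $-\delta_+^{-2}\partial_s^2-\partial_u^2$
into the Dirichlet Laplacian on $R_1$. By the Pauli principle, the
kinetic energy of $G\psi$ is thus at least $T_1(N)\av{G^2}$. Together
with (\ref{W}), (\ref{dist}), (\ref{mean}), and then (\ref{cond}),
this yields
\begin{align*}
q_N[G\psi]&\ge\Big(T_1(N)-N\|\tilde W\|_\infty
+\frac{e^2N(N-1)}{2\sqrt7}\Big)\av{G^2}\\
&\ge\Big(NE+\frac{e^2}{18\sqrt2}\Big)\av{G^2}\,.
\end{align*}
On the other hand, $q_N[G\psi]\le NE\av{G^2}+1$ by (\ref{ev}) and
(\ref{id}). Hence
$$
\frac{e^2}{18\sqrt2}\le\frac1{\av{G^2}}<\frac54\,,
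$$
which contradicts $e^2\ge596$.
\end{proof}

\begin{remarks}
(a) The proof gives slightly more than was stated. The last term of
(\ref{cond}), which exceeds $23\beta^{-2}$, may be replaced by
$\frac54\beta^{-2}$. Furthermore, equality is allowed in (\ref{ev}),
so the threshold $\mu_{N-1}+E$ is not an eigenvalue either.

(b) In the arXiv version of Ref.~\cite{EV} the constant $\sqrt7$
comes from a pointwise bound
$|\vec r_j-\vec r_l|^2\le3\beta^2+4a^2$ in the box
$\max_j|s_j|\le\frac32\beta$. Already for a straight strip the right
side should read $9\beta^2+4a^2$. The averaged estimate (\ref{mean})
shows that the theorem is nevertheless true with the constant as
printed.
\end{remarks}


\section{Conclusions}

The two halves of the argument use different information. The first
one involves neither the condition (\ref{cond}) nor the size of the
effective potential. By (\ref{size}), any bound state of two or more
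particles satisfies
$$
\big\langle\max_j|s_j|\big\rangle<0.6\,\max\{2b,\,596\,e^{-2}\}\,,
$$
regardless of $N$ and of how weakly it is bound. The second half shows
that under (\ref{cond}) a state of this size has too much energy to be
bound.

The statistics of the particles affects only the value of the kinetic
term. The same proof therefore applies to charged bosons, with
$N\lambda_1$ in place of $T_\beta(N)$. We have made no attempt to
optimize the constants, and the method gives no lower bound on the
number of particles which a given bend can hold.


\end{document}
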